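\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\oo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Nm}{Nm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[On sums of three cubes over number fields]{On the integral Hasse principle for sums of three cubes over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every number field in which $3$ is unramified has infinitely many finite extensions over which the sum of three cubes satisfies the integral Hasse principle. In these fields, an algebraic integer is a sum of three integral cubes if and only if it is congruent to a cube modulo $3$, and it then has infinitely many such representations. The corresponding statement holds for sums of $p$ $p$-th powers for every odd prime $p$.

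A nonsingular integral form of degree $d$ in at least $d$ variables over a number field $k$ represents all integers of $k$ over the integers of one finite extension if and only if its coefficients generate the unit ideal.
\end{abstract}

\maketitle

\section{Introduction}

The integral solutions of
\begin{equation}\label{cubes}
x^3+y^3+z^3=\alpha
\end{equation}
were studied by Mordell \cite{Mo} and by many authors after him. Over $\mathbb Z$, the only local condition is $\alpha\not\equiv\pm4 \bmod 9$. Heath-Brown \cite{HB} conjectured that there are infinitely many solutions whenever this condition holds. The conjecture is open. Colliot-Th\'el\`ene and Wittenberg \cite{CTW} proved that there is no Brauer--Manin obstruction to the existence of a solution, whereas such obstructions do occur for other diagonal cubic forms by Lyczak, Mitankin and Uppal \cite{LMU}. Wang \cite{Wa} deduced from conjectures on $L$-functions and square-free values that almost all locally represented integers are represented. For computations we refer to Booker and Sutherland \cite{BS}. Over $\mathbb F_q[t]$, with $3\nmid q$ and $q\neq 2,4,16$, every element is a sum of three cubes by polynomial identities of Vaserstein \cite{Va}. The possibility that identities could also settle the problem over $\mathbb Z$ is raised in \cite[\S1]{CTW}.

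Sums of powers of algebraic integers have been investigated since Siegel \cite{Si} and Stemmler \cite{St}. For recent bounds, and for a density theorem on sums of four cubes in an arbitrary number field, see Davidson \cite{Da}. The known theorems which represent all sums of cubes in a ring of integers require more than three summands. As far as we know, the integral Hasse principle for \eqref{cubes} has not been established over any number field. One may therefore ask whether there is a number field over which the analogue of Heath-Brown's conjecture is true. We show that there are many.

\begin{thm}\label{m-1}
Let $k_0$ be a number field in which $3$ is unramified. There are infinitely many finite extensions $K/k_0$ such that the following conditions are equivalent for every $\alpha\in\oo_K$.

(1) The equation \eqref{cubes} has infinitely many solutions in $\oo_K$.

(2) The equation \eqref{cubes} has a solution in every completion of $\oo_K$.

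(3) The element $\alpha$ is congruent to a cube modulo $3\oo_K$.
\end{thm}

In particular, every sum of any number of cubes in $\oo_K$ is a sum of three cubes in $\oo_K$, and so is every integer of $k_0$. Theorem \ref{m-1} is the case $p=3$ of the next result.

\begin{thm}\label{m-2}
Let $p$ be an odd prime and let $k_0$ be a number field in which $p$ is unramified. There are finite extensions $K/k_0$ of arbitrarily large degree such that
$$x_1^p+\cdots+x_p^p=\alpha$$
has infinitely many solutions in $\oo_K$ for every $\alpha\in\oo_K$ which is congruent to a $p$-th power modulo $p\oo_K$.
\end{thm}

\begin{rem}
The congruence condition is necessary for solubility in the completions above $p$, since $\sum x_i^p\equiv(\sum x_i)^p \bmod p$. The fields $K$ are not given explicitly, and their primes above $p$ have ramification index $p$. Our results do not decide the conjecture over $\mathbb Z$.
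\end{rem}

The proof covers the relevant residue classes modulo $p$ by linear identities. A single class can be covered after a finite extension by the theorem of Rumely \cite{Ru} and Moret-Bailly \cite{MB}, but the extension creates new classes. The main point is to find an extension in which the primes above $p$ stay inert and which has enough units to carry finitely many identities to all the new classes (see Proposition \ref{inert}). Frei \cite{Fr} overcame a difficulty of the same kind, by other means, when he constructed extensions whose rings of integers are generated by units.

If only the integers of the ground field are to be represented, one can treat arbitrary nonsingular forms and arbitrary ground fields. The following notion was introduced for quadratic forms by Xu and Zhang \cite{XZ}.

\begin{defi}
A form $f\in\oo_k[x_1,\dots,x_n]$ is \emph{potentially universal} if $\oo_k\subseteq f(\oo_K^n)$ for some finite extension $K/k$.
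\end{defi}

\begin{thm}\label{m-3}
Let $k$ be a number field and let $f$ be a nonsingular form of degree $d\geq2$ in $n\geq d$ variables over $\oo_k$. Then $f$ is potentially universal if and only if its coefficients generate the unit ideal.
\end{thm}

The case $d=2$ is due to Xu and Zhang \cite[\S4]{XZ}, whose proof also combines a linear identity with units in prescribed residue classes.

We use the following notation. For a number field $k$, the ring of integers is $\oo_k$. For a finite prime $v$ of $k$, we write $k_v$ and $\oo_v$ for the completions and $\kappa_v$ for the residue field. The fibre of an $\oo_k$-scheme $\cU$ over $\kappa_v$ is $\cU_v$. For an extension $F/\kappa$ of finite fields, $F^1$ is the kernel of $N_{F/\kappa}:F^\times\to\kappa^\times$. A form is nonsingular if its partial derivatives have no common non-trivial zero over an algebraic closure $\bar k$.

In \S\ref{local} we construct families of identities modulo $p^2$. In \S\ref{points} we prove the existence of integral points over inert extensions with many units. These two results are combined in \S\ref{global} to prove Theorem \ref{m-2}. The proof of Theorem \ref{m-3} is given in \S\ref{potential}.

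\section{Local identities}\label{local}

In this section we fix $p$ and $k_0$ as in Theorem \ref{m-2} and put
$$k=k_0(\pi)\qquad\text{with}\qquad \pi=\begin{cases}1+\sqrt[3]{2} & \text{if } p=3,\\ \sqrt[p]{p} & \text{if } p\geq5.\end{cases}$$
Let $S$ be the set of primes of $k$ above $p$. The element $\pi$ is a root of $X^3-3X^2+3X-3$ or of $X^p-p$, and these polynomials are Eisenstein at every prime of $k_0$ above $p$. Hence
$$\pi\oo_k=\prod_{v\in S}v\qquad\text{and}\qquad \pi^p\oo_k=p\oo_k .$$
For a tuple $a=(a_1,\dots,a_p)$ over a commutative ring $R$, set
$$P_i(a)=\prod_{j\neq i}(a_i-a_j)\qquad\text{and}\qquad b(a)=a_1+\cdots+a_p .$$

\begin{defi}
A tuple $a\in R^p$ is \emph{admissible} if every $P_i(a)$ is the $p$-th power of a unit of $R$.
\end{defi}

Admissible tuples give identities of a classical type (compare \cite{NS}).

\begin{lem}\label{identity}
If $P_i(a)=u_i^{-p}$ with $u_i\in R^\times$ for $1\leq i\leq p$, then
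$$\sum_{i=1}^p\bigl(u_i(T+a_iW)\bigr)^p=p\,TW^{p-1}+b(a)W^p .$$
\end{lem}

\begin{proof}
By Lagrange interpolation, $\sum_i a_i^e/P_i(a)$ equals $0$ for $0\leq e\leq p-2$, equals $1$ for $e=p-1$, and equals $b(a)$ for $e=p$. Now apply the binomial theorem.
\end{proof}

The goal of this section is the following proposition.

\begin{prop}\label{supply}
Let $r\geq1$. There are an $\oo_k[t]$-algebra $A$ which is free of finite rank as a module, tuples $a^{(0)},\dots,a^{(r)}\in A^p$, and closed points $x_{v,1},\dots,x_{v,r}$ of $B_v$ for each $v\in S$, where $B=\Spec A$, with the following properties.

(1) The generic fibre of $B$ is a smooth geometrically connected curve, and $B_v$ is geometrically integral for $v\in S$.

(2) Every $P_i(a^{(j)})$ is congruent to a $p$-th power modulo $p^2A$ and vanishes at none of the points $x_{v,l}$.

(3) One has $b(a^{(0)})\in\pi A$. For $1\leq j,l\leq r$, the function $b(a^{(j)})$ vanishes at $x_{v,l}$ if and only if $l=j$. The length of $\cO_{B_v,x_{v,j}}/(b(a^{(j)}))$ is a power of $p$.
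\end{prop}

\subsection{The case $p=3$}
Here we use a parametrization of the Fermat cubic by a double cover of the line.

\begin{proof}[Proof of Proposition \ref{supply} for $p=3$]
Put $\sigma(s)=1+\pi(1-s)$. Since $\pi^3=3(\pi^2-\pi+1)$, the polynomial
$$\Delta(s)=\tfrac13\,\sigma(s)\bigl(4-\sigma(s)^3\bigr)$$
lies in $\oo_k[s]$ and satisfies $\Delta(s)\equiv 1-(1-s)^3\equiv s^3 \bmod \pi$. It has four distinct roots.

Choose monic $m_1,\dots,m_r\in\mathbb Z[t]$ whose reductions modulo $3$ are distinct irreducible polynomials with the same degree and the same constant term. Then $m_j-1$ is prime to $m_l$ modulo $3$ for all $j$ and $l$. After adding sufficiently general integer multiples of $3$ to the $m_j$, we can assume that $\prod_j\Delta(m_j(t))$ has no multiple root. Let
$$A=\oo_k[t,y_1,\dots,y_r]\big/\bigl(y_j^2-\Delta(m_j(t)) : 1\leq j\leq r\bigr).$$
The generic fibre is smooth. The polynomials $\Delta(m_j)$ are independent modulo squares in $\bar k(t)^\times$, and their reductions $m_j^3$ are independent modulo squares in $\bar\kappa_v(t)^\times$. This proves (1). Let $x_{v,j}$ be any closed point of $B_v$ at which $m_j$ vanishes.

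Take $a^{(0)}=(-1,1,0)$. The values $P_i(a^{(0)})$ are $2,2,-1$, which are cubes in $\oo_k$ prime to $3$, and $b(a^{(0)})=0$. For $j\geq1$, write $\sigma_j=\sigma(m_j)$. The equation for $y_j$ gives
$$(\sigma_j^2+y_j)^3+(\sigma_j^2-y_j)^3=(2\sigma_j)^3 .$$
Therefore all differences of the entries of
$$a^{(j)}=\bigl(-(\sigma_j^2-y_j)^3,\ (\sigma_j^2+y_j)^3,\ 0\bigr)$$
are cubes. Modulo $\pi$, one has $\sigma_j\equiv1$ and $(\sigma_j^2+y_j)(\sigma_j^2-y_j)\equiv(1-m_j)^3$. This proves (2).

Finally $b(a^{(j)})\equiv-y_j^3 \bmod \pi$, which vanishes at $x_{v,l}$ exactly when $l=j$. The ring $A/(v,y_j)$ is \'etale over $\kappa_v[t]/(m_j^3)$, so its local rings have length $3$. The length in (3) is therefore $9$.
\end{proof}

\subsection{The case $p\geq5$}
In this case one can take $A=\oo_k[t]$. Set
$$\Phi=(P_1^{p-1}-P_2^{p-1})P_1\cdots P_p .$$

\begin{lem}\label{lift}
Let $R$ be a $\mathbb Z[\pi]$-algebra in which $\pi$ is nilpotent. If $\alpha\in(R/\pi R)^p$ and $\Phi(\alpha)$ is a unit, then there is an admissible $a\in R^p$ with $a_i\equiv\alpha_i^{p^2} \bmod \pi$ for all $i$.
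\end{lem}

\begin{proof}
Put $\gamma_i=P_i(\alpha)^{-1}$, so that $\sum\gamma_i=0$. Write
$$X_1^p+\cdots+X_p^p=(X_1+\cdots+X_p)^p+p\Psi(X)\qquad\text{with}\qquad\Psi\in\mathbb Z[X_1,\dots,X_p].$$
Choose $s\in R$ lifting $-\Psi(\gamma)$, and choose lifts $u_i$ of $\gamma_i^p$ with $\sum u_i=\pi s$. Then $s^p+\Psi(u)\equiv0 \bmod \pi$. The derivative of $\Psi$ at $u$ in the direction $(1,-1,0,\dots,0)$ is the unit $u_1^{p-1}-u_2^{p-1}$. By Hensel's lemma we can move $u$ in this direction, without changing it modulo $\pi$, so that $s^p+\Psi(u)=0$. Since $\pi^p=p$, we obtain $\sum u_i^p=0$.

Consider the morphism $a\mapsto(P_i(a)^{-1})_i$ from the $\mathbb Z$-scheme of tuples with invertible differences to the hyperplane $\sum X_i=0$. It sends $(\alpha_i^{p^2})_i$ to the reduction of $(u_i^p)_i$. By the infinitesimal lifting property, it suffices to show that this morphism is smooth at all points of characteristic $p$. For $1\leq e\leq p-1$, the logarithmic derivative of $P_i$ in the direction $(a_1^e,\dots,a_p^e)$ is
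$$\sum_{j\neq i}\frac{a_i^e-a_j^e}{a_i-a_j}=(p-e)a_i^{e-1}+\sum_{l=1}^{e-1}\Bigl(\sum_{j=1}^pa_j^l\Bigr)a_i^{e-1-l}.$$
This is the value at $a_i$ of a polynomial of degree exactly $e-1$ which does not depend on $i$. Since the $a_i$ are distinct, the differential has rank $p-1$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{supply} for $p\geq5$]
Since $p\geq5$, the hyperplane $b=0$ has a point over $\overline{\mathbb F}_p$ at which $a_1=a_3$ and no other two entries agree. There $P_1=0\neq P_2$. Thus no factor of $\Phi$ vanishes identically on this hyperplane. It follows that every large finite field of characteristic $p$ has tuples with $\Phi\neq0$ and $b=0$, as well as tuples with $\Phi\neq0$ and $b\neq0$.

Choose distinct monic irreducible $m_1,\dots,m_r\in\mathbb F_p[t]$ of large degree. By the Chinese Remainder Theorem, there are $\alpha^{(0)},\dots,\alpha^{(r)}\in\mathbb F_p[t]^p$ such that every $\Phi(\alpha^{(j)})$ is prime to $m_1\cdots m_r$, that $b(\alpha^{(0)})=0$, and that for $j\geq1$
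$$b(\alpha^{(j)})\equiv m_j \bmod m_j^2\qquad\text{and}\qquad b(\alpha^{(j)})\not\equiv0 \bmod m_l\quad(l\neq j).$$
Let $\theta\in\mathbb Z[t]$ be a monic lift of a constant multiple of $\prod_j\Phi(\alpha^{(j)})$. Apply Lemma \ref{lift} to each $\alpha^{(j)}$ with $R=(\oo_k/p^2\oo_k)[t,1/\theta]$, and multiply the resulting tuples by $\theta^{pe}$ for a large $e$. Their entries become polynomials, and their values under the $P_i$ become $p$-th powers of polynomials. Lift these tuples to $a^{(j)}\in\oo_k[t]^p$ and let $x_{v,j}$ be a zero of $m_j$ on the affine line over $\kappa_v$. Since
$$a_i^{(j)}\equiv\theta^{pe}\bigl(\alpha_i^{(j)}\bigr)^{p^2} \bmod \pi ,$$
all the assertions hold, and the length in (3) is $p^2$.
\end{proof}

\section{Integral points over inert extensions}\label{points}

In this section $k$ is an arbitrary number field. We recall the theorem of Rumely \cite{Ru} in the form given by Moret-Bailly \cite[II, Th\'eor\`eme 1.3]{MB}.

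\begin{thm}[Rumely, Moret-Bailly]\label{RMB}
Let $\Sigma$ be a finite, possibly empty, set of finite primes of $k$. Let $\mathcal X$ be an integral separated scheme of finite type over the ring of $\Sigma$-integers of $k$, with non-empty fibres and geometrically irreducible generic fibre $X$. For each $v\in\Sigma$, let $L_v/k_v$ be a finite Galois extension and let $\Omega_v\subseteq X(L_v)$ be a non-empty, open, Galois-stable set of smooth points. Then $\mathcal X$ has a point over the ring of $\Sigma$-integers of a finite extension $K/k$ whose image under every $k$-embedding $K\to\bar k_v$ lies in $\Omega_v$, for all $v\in\Sigma$.
\end{thm}

Let $Y$ be a smooth projective geometrically connected curve over a finite field $\kappa$ with $q$ elements. For $h\in\kappa(Y)^\times$ and a divisor $E=\sum n_yy$ prime to $\Div h$, put
$$h(E)=\prod_yN_{\kappa(y)/\kappa}(h(y))^{n_y}\in\kappa^\times .$$
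Weil reciprocity states that $h(\Div f)=f(\Div h)$ if the two divisors have disjoint supports (see \cite[Chapter III]{Se}). In particular, if $\Div h$ is supported on an effective divisor $\mm$, then $h(E)$ depends only on the ray class of $E$ modulo $\mm$. The next lemma is proved by the usual character sum method for primitive roots.

\begin{lem}\label{finite}
Suppose that $\Div h$ is supported on $\mm$ and that $h$ has a simple zero. Let $E$ be a divisor prime to $\mm$ with $h(E)=1$. If $N=\deg E$ is large in terms of $Y$ and $\mm$, then the ray class of $E$ modulo $\mm$ contains a closed point $y$ at which the value of $h$ generates $\kappa(y)^1$.
\end{lem}

\begin{proof}
Let $F/\kappa$ have degree $N$. Let $J(\kappa)$ and $J(F)$ be the groups of ray classes of degree zero modulo $\mm$ on $Y$ and $Y_F$. They are the groups of points of the generalized Jacobian, which is connected, so the norm $\Nm:J(F)\to J(\kappa)$ is surjective by Lang's theorem (see \cite[Chapters V and VI]{Se}). The homomorphism $h:J(F)\to F^\times$ is also surjective. Indeed, apply Weil reciprocity to functions which take an arbitrary non-zero value at one simple zero of $h$ on $Y_F$ and the value $1$ at the other points of $\mm$.

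By M\"obius inversion, the characteristic function of the set of generators of $F^1$ is a linear combination $\sum c_\chi\chi$ of the characters of $F^1$, with $c_1>0$ and $\sum|c_\chi|=2^\nu c_1$. Here $\nu$ is the number of primes dividing $|F^1|$. Extend each $\chi$ to a character of $F^\times$, the trivial one trivially. For a character $\psi$ of $J(\kappa)$, define a ray class character of $Y_F$ by
$$\omega_{\psi,\chi}(E')=\psi\bigl(\Nm E'-(\deg E')E\bigr)\,\chi(h(E')).$$
The number of $y\in Y(F)$ outside $\mm$ such that $\Nm y$ is in the class of $E$ and $h(y)$ generates $F^1$ equals
\begin{equation}\label{count}
\frac1{|J(\kappa)|}\sum_{\psi,\chi}c_\chi\sum_y\omega_{\psi,\chi}(y).
\end{equation}

Suppose that $\omega_{\psi,\chi}$ is trivial on $J(F)$. Then $\chi\circ h$ is invariant under $\mathrm{Gal}(F/\kappa)$ on $J(F)$, because $\psi\circ\Nm$ is. Since $h$ is surjective and equivariant, $\chi$ is trivial on $(F^\times)^{q-1}=F^1$. Hence $\chi=1$, and then $\psi=1$. For every other pair $(\psi,\chi)$, the Riemann hypothesis for curves bounds the inner sum of \eqref{count} by $(2g-2+\deg\mm)q^{N/2}$ in absolute value, where $g$ is the genus of $Y$ (see \cite[Appendix V]{We}). Thus \eqref{count} equals
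$$c_1\Bigl(\frac{q^N}{|J(\kappa)|}+O\bigl(2^\nu q^{N/2}\bigr)\Bigr),$$
which is positive for large $N$ because $2^\nu=q^{o(N)}$. A generator of $F^1$ lies in no proper subfield of $F$. So each point counted defines a closed point of degree $N$ with the required properties.
\end{proof}

The following proposition is the main result of this section. As in \cite{MB}, the integral point is found by moving a divisor in a linear system which is trivialized along the boundary.

\begin{prop}\label{inert}
Let $S$ be the set of primes of $k$ above a prime $p$. Let $\cU$ be an affine flat $\oo_k$-scheme of finite type with non-empty fibres. Suppose that its generic fibre is a smooth geometrically connected curve and that $\cU_v$ is geometrically integral for $v\in S$.

For $v\in S$ and $1\leq j\leq r$, let $x_{v,j}$ be a closed point of $\cU_v$, let $\beta_{v,j}$ be a regular function on $\cU_v$, and let $c_{v,j}\in\kappa_v^\times$. Suppose that $\beta_{v,j}$ vanishes at $x_{v,l}$ if and only if $l=j$, and that the length of $\cO_{\cU_v,x_{v,j}}/(\beta_{v,j})$ is a power of $p$.

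Then there are extensions $K/k$ of arbitrarily large finite degree and points $z\in\cU(\oo_K)$ with the following properties.

(1) Every $v\in S$ is inert in $K$. We write $F_v=\oo_K/v\oo_K$.

(2) The image of $\oo_K^\times$ in $\prod_{v\in S}F_v^\times$ contains $\prod_{v\in S}F_v^1$.

(3) One has $N_{F_v/\kappa_v}(\beta_{v,j}(z))=c_{v,j}$ for all $v$ and $j$.
\end{prop}

\begin{proof}
Let $T_v\subset\cU_v$ be the finite set formed by the singular points of $\cU_v$ and the zeros of the $\beta_{v,j}$. Apply Theorem \ref{RMB} with $\Sigma=\emptyset$ to the complement of $\bigcup T_v$. The image of the resulting point is an integral closed subscheme $\mathcal D\subset\cU$, finite and flat over $\oo_k$, which misses every $T_v$. Let $D$ be its generic point.

By the Chinese Remainder Theorem, for each $v\in S$ there is $h_v\in\cO(\cU)$ which equals $1$ on $\mathcal D$, on $T_v$ and on $\cU_{v'}$ for all $v'\in S\setminus\{v\}$, and whose restriction to $\cU_v$ has a simple zero at a smooth point. We replace $\cU$ by the open subscheme on which all $h_v$ are invertible. It still contains $\mathcal D$ and the sets $T_v$.

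Let $C$ be the smooth projective completion of the generic fibre of $\cU$ and let $Z$ be the reduced divisor at infinity. Let $n$ be a large multiple of $\prod_{v\in S}|\kappa_v^\times|$ and put
$$V=H^0(C,\cO(nD-Z)),\qquad N=n\deg D .$$
For $\phi\in V$, the divisor $E_\phi=\Div(1+\phi)+nD$ is effective of degree $N$. We shall choose $\phi$ so that $E_\phi$ is the required point.

\medskip
\noindent\underline{Step 1. A model at $v\in S$.}
The scheme $\cU\otimes\oo_v$ is normal, because it is flat with smooth generic fibre and reduced special fibre. It is therefore open in a normal projective flat model of $C\otimes k_v$. Over a henselian discrete valuation ring, any proper subset of the set of components of the special fibre of such a model can be contracted, and the result is again normal and projective (see \cite[\S6.7]{BLR} or \cite[Theorem 8.3.36]{Liu}). Contract all components except the closure of $\cU_v$. We obtain a model $\mathcal C$ containing $\cU\otimes\oo_v$ as an open subscheme. Its special fibre $Y_0$ is irreducible and generically reduced, and it has no embedded points since $\mathcal C$ is normal. Hence $Y_0$ is integral. Let $\eta:Y\to Y_0$ be the normalization.

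Let $\mathcal I$ be the ideal sheaf of the reduced complement of $\cU\otimes\oo_v$ in $\mathcal C$, and let $\mathcal J$ be its image in $\cO_{Y_0}$. The sheaf $\eta_*\cO_Y/\mathcal J$ is supported in $(Y_0\setminus\cU_v)\cup T_v$. So there is an effective divisor $\mm$ on $Y$, whose support is the inverse image of this finite set, such that
\begin{equation}\label{conductor}
\eta_*\cO_Y(-\mm)\subseteq\mathcal J .
\end{equation}
The subscheme $\mathcal D\otimes\oo_v$ is finite and flat over $\oo_v$ and lies in the smooth locus of $\mathcal C$. It is thus a Cartier divisor. Its special fibre $\bar D$ can be viewed as a divisor on $Y$ of degree $\deg D$ prime to $\mm$. The associated line bundle $\mathcal L$ on $\mathcal C$ has positive degree on $Y_0$ and is therefore ample. By Serre's vanishing theorem, the map
\begin{equation}\label{onto}
H^0(\mathcal C,\mathcal I\otimes\mathcal L^n)\longrightarrow H^0(Y_0,\mathcal J\otimes\mathcal L^n)
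\end{equation}
is surjective for large $n$. Its source is a full $\oo_v$-lattice in $V\otimes k_v$.

\medskip
\noindent\underline{Step 2. The condition at $v\in S$.}
We omit $v$ from the notation for $x_{v,j}$, $\beta_{v,j}$ and $c_{v,j}$. Let $\ell_j$ be the length in the statement, so that
$$\ell_j=\sum_{x\in\eta^{-1}(x_j)}[\kappa_v(x):\kappa_v(x_j)]\,\mathrm{ord}_x(\beta_j).$$
Since $\ell_j$ is a power of $p$, there is $u_j\in\cO_{Y_0,x_j}^\times$ such that $N_{\kappa_v(x_j)/\kappa_v}(u_j(x_j))^{\ell_j}=c_j$. Choose $f\in\kappa_v(Y)^\times$ with $f\equiv u_j \bmod \mm$ at the points above $x_j$ for each $j$, and with $f\equiv1 \bmod \mm$ at the other points of $\mm$. Put $E=\Div f+n\bar D$. Since $|\kappa_v^\times|$ divides $n$, Weil reciprocity gives
\begin{equation}\label{norms}
h_v(E)=f(\Div h_v)=1\qquad\text{and}\qquad\beta_j(E)=f(\Div\beta_j)=c_j .
\end{equation}
For large $n$, Lemma \ref{finite} provides a closed point $y_v$ of degree $N$ outside $\mm$ and a function $f'\equiv1 \bmod \mm$ such that $y_v=E+\Div f'$ and the value of $h_v$ at $y_v$ generates $\kappa_v(y_v)^1$.

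By \eqref{conductor}, the function $ff'-1$ is a global section of $\mathcal J\otimes\mathcal L^n$. Its lifts under \eqref{onto} form a non-empty open subset $W_v\subset V\otimes k_v$. Let $\phi\in W_v$. The section $1+\phi$ of $\mathcal L^n$ restricts to $ff'$ on $Y_0$, and the zero scheme of this restriction is the reduced point $y_v\in\cU_v$. Hence the zero scheme of $1+\phi$ is finite and flat over $\oo_v$ with special fibre $y_v$. It is therefore the spectrum of the ring of integers in the unramified extension of $k_v$ of degree $N$, and it is contained in $\cU\otimes\oo_v$.

\medskip
\noindent\underline{Step 3. The primes outside $S$.}
Let $\mathcal C'$ be the normalization of a projective closure of the affine scheme $\cU[1/p]$ over $\oo_k[1/p]$, and let $\mathcal Z'\subset\mathcal C'$ be the inverse image of the hyperplane at infinity. The closure $\mathcal D'$ of $D$ in $\mathcal C'$ misses $\mathcal Z'$. Let $\Lambda$ be the $\oo_k[1/p]$-module of all $\phi\in V$ which are regular on $\mathcal C'\setminus\mathcal D'$ and vanish at every point of $\mathcal Z'$. Both conditions hold on the generic fibre for all $\phi\in V$, so every element of $V$ has a non-zero integer multiple in $\Lambda$. Hence $\Lambda$ is dense in $\prod_{v\in S}V\otimes k_v$, and we can choose $\phi\in\Lambda$ lying in every $W_v$.

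By Step 2, the divisor $E_\phi$ is a single closed point. Its residue field $K$ has degree $N$ over $k$ and satisfies (1), with $F_v=\kappa_v(y_v)$. The corresponding point $z\in\cU(K)$ is integral above $S$. It is integral at the other primes too, since $1+\phi$ is a unit along $\mathcal Z'$ and so the closure of $E_\phi$ misses $\mathcal Z'$. The element $h_v(z)$ is a unit of $\oo_K$. It reduces to a generator of $F_v^1$ at $v$ and to $1$ at the other primes of $S$, which proves (2). Assertion (3) follows from \eqref{norms}, because $y_v$ and $E$ are in the same ray class.
\end{proof}

\section{Sums of $p$-th powers over number fields}\label{global}

We return to the notation of \S\ref{local} and apply Proposition \ref{supply} with $r=\max_{v\in S}|\kappa_v^\times|$. The first step is to turn its congruences into equalities.

\begin{lem}\label{cover}
There is an affine scheme $\cU$, \'etale over $B$, with the following properties.

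(1) All fibres of $\cU$ over $\oo_k$ are non-empty and the generic fibre is geometrically connected.

(2) For $v\in S$, the map $\cU_v\to B_v$ is an open immersion whose image contains all $x_{v,j}$.

(3) For every map $\lambda:S\to\{0,\dots,r\}$, there is an admissible tuple $a^\lambda\in\cO(\cU)^p$ such that $a^\lambda\equiv a^{(\lambda(v))} \bmod v$ for all $v\in S$.
\end{lem}

\begin{proof}
Since $A/p^2A=\prod_{v\in S}A/v^{2p}A$, there are $a^\lambda\in A^p$ and $w_i^\lambda\in A$ with
$$a^\lambda\equiv a^{(\lambda(v))} \bmod v^{2p}\quad(v\in S)\qquad\text{and}\qquad P_i(a^\lambda)\equiv(w_i^\lambda)^p \bmod p^2 .$$
For a large integer $e$, add $p^2(t^{e+i}+n_i^\lambda)$ to $a_i^\lambda$ and add $p^2t^e$ to $w_i^\lambda$. The integers $n_i^\lambda$ will be chosen below. Now the norm from $A$ to $\oo_k[t]$ of each $w_i^\lambda$, and of each difference $a_i^\lambda-a_j^\lambda$ with $i<j$, is a non-constant polynomial whose leading coefficient is a power of $p$ up to sign. Let $\Theta$ be the product of all these elements of $A$. The open set $\Theta\neq0$ of $B$ then meets every fibre outside $S$. It contains all $x_{v,j}$ by Proposition \ref{supply} (2).

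Each difference has a zero on the smooth curve $B_{\bar k}$, since its norm is not constant. For integers $n_i^\lambda$ outside a hypersurface, all these zeros are simple and no two of the differences have a common zero. This is because a non-constant function on $B_{\bar k}$ has finitely many critical values, a pair of functions maps $B_{\bar k}$ into a plane curve, and the linear forms $n_i^\lambda-n_j^\lambda$ with $i<j$ are pairwise independent. Fix such integers. If $\prod_{\lambda,i}P_i(a^\lambda)^{e_{\lambda,i}}$ is a $p$-th power in the function field of $B_{\bar k}$, then $e_{\lambda,i}+e_{\lambda,j}\equiv0 \bmod p$ for all $i\neq j$. As $p\geq3$ is odd, every $e_{\lambda,i}$ is divisible by $p$. So the $P_i(a^\lambda)$ are independent modulo $p$-th powers in this field.

Write $P_i(a^\lambda)=(w_i^\lambda)^p(1+p^2\rho_i^\lambda)$ with $\rho_i^\lambda\in A[1/\Theta]$. Let $\cU$ be obtained from $\Spec A[1/\Theta]$ by adjoining variables $X_i^\lambda$ subject to
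$$G(X_i^\lambda)=\rho_i^\lambda,\qquad\text{where}\qquad G(X)=\frac{(1+pX)^p-1}{p^2}\in\mathbb Z[X].$$
On $\cU$, the unit $P_i(a^\lambda)$ is the $p$-th power of $w_i^\lambda(1+pX_i^\lambda)$, which proves (3). Since $G'(X)=(1+pX)^{p-1}$, the scheme $\cU$ is \'etale over $B$. Since $G(X)\equiv X \bmod p$, assertion (2) holds. After inverting $p$, the scheme $\cU$ is the finite \'etale cover of $\Spec A[1/p\Theta]$ given by the $p$-th roots of the $P_i(a^\lambda)$. Assertion (1) now follows from Kummer theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m-2}]
Apply Proposition \ref{inert} to the scheme $\cU$ of Lemma \ref{cover} and the functions $\beta_{v,j}=b(a^{(j)})$. For each $v$, choose $c_{v,1},\dots,c_{v,r}$ so that they include all elements of $\kappa_v^\times$. We obtain a field $K$ of arbitrarily large degree and a point $z\in\cU(\oo_K)$. Note that $\oo_K/\pi\oo_K=\prod_{v\in S}F_v$.

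Let $\alpha\in\oo_K$ be congruent to a $p$-th power modulo $p$. Put $\lambda(v)=0$ if $\alpha\in v\oo_K$. Otherwise choose $\lambda(v)\geq1$ with $c_{v,\lambda(v)}=N_{F_v/\kappa_v}(\alpha)$. The tuple $a=a^\lambda(z)$ is admissible over $\oo_K$. In each $F_v$, the elements $\alpha$ and $b(a)$ either both vanish or have the same non-zero norm. The $p$-th power map is bijective on $\prod F_v^1$. Hence Proposition \ref{inert} (2) gives $\epsilon\in\oo_K^\times$ such that
\begin{equation}\label{congruence}
\alpha\equiv b(a)\epsilon^p \bmod \pi .
\end{equation}

By Lemma \ref{identity} with $T=0$, the element $b(a)\epsilon^p$ is a sum of $p$-th powers. Therefore $\alpha-b(a)\epsilon^p\equiv\delta^p \bmod p$ for some $\delta\in\oo_K$. Since $\oo_K/\pi\oo_K$ is reduced, \eqref{congruence} implies $\delta\in\pi\oo_K$, and so $\delta^p\in p\oo_K$. Thus
$$\tau=\frac{\alpha-b(a)\epsilon^p}{p\,\epsilon^{p-1}}\in\oo_K\qquad\text{and}\qquad\alpha=\sum_{i=1}^p\bigl(u_i(\tau+a_i\epsilon)\bigr)^p$$
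by Lemma \ref{identity}. Since $[K:\mathbb Q]\geq3$, infinitely many units $\epsilon$ satisfy \eqref{congruence}. They give distinct solutions because $a_1\neq a_2$.
\end{proof}

\begin{exam}
The role of the units can be seen in the sextic field $K=\mathbb Q(\theta)$ with $\theta^3=(1+\sqrt5)/2$. Since $\theta^6=\theta^3+1$, one has
$$3t+1=(\theta^4t+\theta)^3+(\theta^3t)^3-(\theta^5t+\theta^{-1})^3 .$$
Here $3\oo_K=\mathfrak p^3$ with $\oo_K/\mathfrak p=\mathbb F_9$, and $\theta$ generates $\mathbb F_9^\times$. There are nine classes of cubes modulo $3$. Multiplying the identity by powers of $\theta^3$ covers the eight non-zero ones. The class of $0$ requires a second identity, and an extension carrying that identity has further classes to be covered.
\end{exam}

\section{Potentially universal forms of higher degree}\label{potential}

In this section $f$ is a nonsingular form of degree $d\geq2$ in $n\geq d$ variables over a number field $k$. Consider the affine variety
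$$M=\{(u,x)\in\mathbb A^n\times\mathbb A^n:\ f(x+tu)=f(x)+t\ \text{ identically in } t\}.$$
The group $\mathbb G_m$ acts on $M$ by
\begin{equation}\label{action}
s\cdot(u,x)=(s^{1-d}u,\ sx).
\end{equation}
The next lemma rests on the familiar fact that a log Calabi--Yau variety is not covered by affine lines. We include a direct proof in the case needed.

\begin{lem}\label{dominant}
The map $M\to\mathbb A^n$, $(u,x)\mapsto x$, is dominant.
\end{lem}

\begin{proof}
We work over $\bar k$. By Bertini's theorem, $f$ is nonsingular on a general subspace of dimension $d$. So we can assume $n=d$. Let $X$ be the smooth irreducible hypersurface $f=1$. For each $x\in X$ there is $u\neq0$ such that $f(x+tu)$ has degree at most $1$ in $t$, since this amounts to $d-1$ homogeneous equations in $d$ unknowns. If the degree is $1$, then $(u,x)\in M$ after rescaling $u$. By \eqref{action}, it suffices to show that a general point of $X$ lies on no line contained in $X$.

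Suppose otherwise. Then the variety of pairs $(u,x)$ with $u\neq0$ and $f(x+tu)=1$ identically dominates $X$. Choose a point $(u,x)$ at which the differential of the projection to $X$ is surjective. There are tangent vectors $(u_j,x_j)$ at this point, for $1\leq j\leq d-2$, such that $u,x_1,\dots,x_{d-2}$ is a basis of the tangent space of $X$ at $x$. The $d-1$ vectors
$$u,\quad x_1+tu_1,\quad\dots,\quad x_{d-2}+tu_{d-2}$$
are tangent to $X$ at $x+tu$ for every $t$. Their signed maximal minors form a non-zero vector of polynomials of degree at most $d-2$ which is proportional to $\nabla f(x+tu)$. The entries of $\nabla f(x+tu)$ have no common zero, so the factor of proportionality is a polynomial. But $\nabla f(x+tu)$ has degree $d-1$, because $\nabla f(u)\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m-3}]
Necessity. If $f$ represents $1$ over $\oo_K$, then its coefficients generate the unit ideal of $\oo_K$, and hence of $\oo_k$.

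Sufficiency. We may replace $k$ by a finite extension. By Lemma \ref{dominant}, we can then assume that $M$ has a geometrically irreducible component $M_0$ which dominates $\mathbb A^n$. It is stable under \eqref{action}. Let $\mathcal X$ be its closure in $\mathbb A^{2n}_{\oo_k}$ and let $\Sigma$ be the finite set of primes at which the fibre of $\mathcal X$ is empty.

Fix $\beta=(\beta_v)\in\prod_{v\in\Sigma}\oo_v$. We claim that for each $v\in\Sigma$ there is a smooth point $(u,x)\in M_0(\bar k_v)$ such that
\begin{equation}\label{integral}
x+(\beta_v-f(x))u\quad\text{has integral coordinates.}
\end{equation}
The integral vectors $x$ over $\bar k_v$ for which $f(x)$ is a unit form a non-empty open set, by the hypothesis on the coefficients. This set is Zariski dense, so it contains the image $x$ of some smooth point $(u,x)$ of $M_0$. If $\beta_v\neq0$, act on this point by an $s$ with $s^d=\beta_v/f(x)$. The vector in \eqref{integral} becomes $sx$, which is integral. If $\beta_v=0$, the action of $s$ multiplies the vector in \eqref{integral} by $s$, and any small $s\neq0$ will do. This proves the claim.

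Condition \eqref{integral} is open and Galois-stable. By Theorem \ref{RMB}, there is a $\Sigma$-integral point $(u,x)$ of $M_0$ over a finite extension $K_\beta$ which satisfies it at all primes above $\Sigma$. There is then a neighbourhood $\Omega_\beta$ of $\beta$ such that, for every $\alpha\in\oo_k$ with image in $\Omega_\beta$,
$$x+(\alpha-f(x))u\in\oo_{K_\beta}^n .$$
The value of $f$ at this vector is $\alpha$. Finitely many $\Omega_\beta$ cover the compact space $\prod_{v\in\Sigma}\oo_v$, and the compositum $K$ of the corresponding fields $K_\beta$ satisfies $\oo_k\subseteq f(\oo_K^n)$.
\end{proof}

\begin{thebibliography}{LMU}

\bibitem[BS]{BS} A. R. Booker and A. V. Sutherland, \emph{On a question of Mordell}, Proc. Natl. Acad. Sci. USA \textbf{118} (2021), no. 11.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CTW]{CTW} J.-L. Colliot-Th\'el\`ene and O. Wittenberg, \emph{Groupe de Brauer et points entiers de deux familles de surfaces cubiques affines}, Amer. J. Math. \textbf{134} (2012), 1303--1327.

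\bibitem[Da]{Da} M. Davidson, \emph{Efficient differencing and linear bounds in the Waring--Siegel problem}, arXiv:2611.38310.

\bibitem[Fr]{Fr} C. Frei, \emph{On rings of integers generated by their units}, Bull. Lond. Math. Soc. \textbf{44} (2012), 167--182.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The density of zeros of forms for which weak approximation fails}, Math. Comp. \textbf{59} (1992), 613--623.

\bibitem[Liu]{Liu} Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem[LMU]{LMU} J. Lyczak, V. Mitankin and H. Uppal, \emph{Cubic surfaces failing the integral Hasse principle}, arXiv:2311.10008.

\bibitem[Mo]{Mo} L. J. Mordell, \emph{On sums of three cubes}, J. London Math. Soc. \textbf{17} (1942), 139--144.

\bibitem[MB]{MB} L. Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem I, II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 161--179 and 181--194.

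\bibitem[NS]{NS} D. J. Newman and M. Slater, \emph{Waring's problem for the ring of polynomials}, J. Number Theory \textbf{11} (1979), 477--487.

\bibitem[Ru]{Ru} R. Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. \textbf{368} (1986), 127--133.

\bibitem[Se]{Se} J.-P. Serre, \emph{Algebraic groups and class fields}, Springer, 1988.

\bibitem[Si]{Si} C. L. Siegel, \emph{Sums of $m$th powers of algebraic integers}, Ann. of Math. (2) \textbf{46} (1945), 313--339.

\bibitem[St]{St} R. M. Stemmler, \emph{The easier Waring problem in algebraic number fields}, Acta Arith. \textbf{6} (1961), 447--468.

\bibitem[Va]{Va} L. N. Vaserstein, \emph{Sums of cubes in polynomial rings}, Math. Comp. \textbf{56} (1991), 349--357.

\bibitem[Wa]{Wa} V. Y. Wang, \emph{Sums of cubes and the Ratios Conjectures}, arXiv:2108.03398.

\bibitem[We]{We} A. Weil, \emph{Basic number theory}, third edition, Springer, 1974.

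\bibitem[XZ]{XZ} F. Xu and Y. Zhang, \emph{On indefinite and potentially universal quadratic forms over number fields}, arXiv:2004.02090.

\end{thebibliography}

\end{document}
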